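\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Levi}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}

\title{Positively curved Finsler metrics from peak sections\thanks{Mathematics Subject Classification 32J25, 32F17.\newline Keywords: Kobayashi positivity, Finsler metrics, peak sections.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We give a short and elementary proof of Kuang-Ru Wu's theorem that quotients, tensor products, symmetric powers, and exterior powers of Kobayashi positive vector bundles are Kobayashi positive.

A single construction treats all these bundles. Local peak sections yield finitely many Hermitian forms on the dual bundle, and the required metric is dual to their $\ell^p$ sum for large $p$. Its convexity and the sign of its curvature are both read off from H\"older's inequality.
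\end{abstract}

\section{Introduction}

Ample vector bundles are closed under quotients and tensor products, by the work of Hartshorne \cite{Har66}. Kobayashi \cite{Kob75} asked whether ampleness is the same as the existence of a strongly pseudoconvex Finsler metric of positive curvature; a bundle with such a metric is called \emph{Kobayashi positive}. These bundles are ample \cite{FLW20}, but Liu and Wan \cite{LW26} have recently shown that the converse fails, following the counterexample of Du and Xie \cite{DX26} to the conjecture of Griffiths. So the Finsler counterparts of Hartshorne's results need proofs of their own. They were obtained by Wu \cite[Theorem 1]{Wu23}, and our purpose is to prove them more simply.

All vector bundles below are holomorphic and of positive rank, and all base manifolds are compact.

\begin{theorem}[Wu]\label{thm 1}
Let $E$, $E_1$, $E_2$ be Kobayashi positive vector bundles over a compact complex manifold $X$. Then the following bundles are Kobayashi positive:
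\begin{enumerate}
\item every quotient bundle of $E$;
\item the tensor product $E_1\otimes E_2$;
\item $E^{\otimes k}$ and $S^kE$ for $k\geq 1$, and $\bigwedge^kE$ for $1\leq k\leq \operatorname{rank}E$.
\end{enumerate}
\end{theorem}

The proof in \cite{Wu23} has four ingredients. The given metrics are first replaced with convex ones by \cite[Corollary 2]{Wu22}, which rests on a curvature estimate for $L^2$ metrics on $S^kE^*$. The duality theorem of Sommese and Demailly \cite{Som78}, \cite[Theorem 2.5]{Dem99} is used to pass to the dual bundles and back. An argument of Lempert \cite{Lem15} shows that the operator norm on $\Hom(E_1,E_2^*)$ is plurisubharmonic. Finally this norm, which is only known to be continuous, is smoothed by verifying the hypotheses of the approximation theorem of Greene and Wu \cite{GW79} for a suitable sheaf. Liu and Wan \cite{LW26} dualize a nonconvex metric directly, but they too rely on the regularization in \cite{Wu23}.

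We keep the operator norm, but we never prove that it is plurisubharmonic, and we apply no approximation theorem to it. We use only that every unit vector of a Kobayashi positive bundle extends to a local holomorphic section whose length has a strict maximum at that point. Such peak sections can be tensored and pushed to quotients, whether or not the metrics are convex. The main step, Lemma \ref{main}, turns peak sections into a smooth metric of the form
\[
G(w)=\max\Big\{|\xi(w)|^2:\ h_1(\xi)^p+\dots+h_m(\xi)^p\leq 1\Big\},
\]
where the $h_j$ are semipositive Hermitian forms on the dual bundle. At every nonzero vector this metric is touched from above by a Hermitian metric that is Griffiths positive at the base point. Hence the only fact about curvature we need, beyond the definition, is that dualizing a \emph{Hermitian} metric reverses its sign. The metric $G$ is strongly convex, so \cite[Corollary 2]{Wu22} comes out as a consequence.

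Several of the ideas have earlier sources. Testing curvature with extremal holomorphic sections goes back to \cite{Roc84,Lem15}, and to \cite[Section 5]{Wu22} for the Kobayashi curvature. Patching local functions that become negligible near the edge of their domains is the device of Richberg \cite{Ric68}; patching by sums with cutoffs appears in \cite{Dem92}; and $L^p$ norms with large exponent supply the convexity in \cite{Wu22}. Lemma \ref{dual} is a special case of the Sommese--Demailly theorem, for which we give a direct proof.

The remaining results of Wu \cite[Theorem 2]{Wu23} also follow quickly. In the third one, Wu assumes that $f$ is an immersion.

\begin{theorem}\label{thm 2}
\
\begin{enumerate}
\item Two bundles $E_1$, $E_2$ are both Kobayashi positive exactly when $E_1\oplus E_2$ is.
\item An extension of one Kobayashi positive bundle by another is Kobayashi positive.
\item Kobayashi positivity is preserved under pull-back by a holomorphic map $f:Y\to X$ with finite fibers.
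\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Finsler metrics}

Let $E\to X$ have rank $r$, let $n=\dim X$, and let $E^\circ$ be the complement of the zero section. We always work with squared lengths. A \emph{continuous Finsler metric} is thus a continuous function $G$ on $E$, positive on $E^\circ$, with $G(\lambda\zeta)=|\lambda|^2G(\zeta)$ for $\lambda\in\mathbb{C}$. It is a \emph{Finsler metric} if it is also smooth on $E^\circ$. A Hermitian form $h$ is identified with the function $\zeta\mapsto h(\zeta,\zeta)$.

Take local coordinates $z_\alpha$ on $X$ and fiber coordinates $\zeta_i$ from a holomorphic frame, and denote derivatives by Greek and Latin subscripts accordingly. A Finsler metric $G$ is \emph{strongly pseudoconvex} if $(G_{i\bar j})>0$ on $E^\circ$. This holds in particular if $G$ is \emph{strongly convex}, meaning that its real Hessian along the fibers is positive definite on $E^\circ$.

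Let $G$ be strongly pseudoconvex, and let $(G^{\bar j i})$ be the inverse of $(G_{i\bar j})$. The \emph{Kobayashi curvature} of $G$ at $\zeta\in E_x^\circ$ is the Hermitian form
\begin{equation}\label{K}
K_\zeta(v)=-\frac1G\sum_{\alpha,\beta}\Big(G_{\alpha\bar\beta}-\sum_{i,j}G_{\alpha\bar j}G^{\bar j i}G_{i\bar\beta}\Big)v_\alpha\bar v_\beta,\qquad v\in T^{1,0}_xX.
\end{equation}
This is the usual local expression of the curvature used in \cite{Kob75,Wu23}; see \cite[Section 5]{Kob96} or \cite[Section 2.2]{LW26}. It is unchanged when $\zeta$ is rescaled. The metric is \emph{Kobayashi positive} if $K_\zeta>0$ for all $\zeta\in E^\circ$.

A Hermitian metric is \emph{Griffiths positive (negative) at $x$} when $K_\zeta>0$ ($K_\zeta<0$) for all $\zeta\in E_x^\circ$. The Chern curvature of the dual metric is minus the transpose of the original one. Hence, if $h$ is Griffiths negative at $x$, then its dual $h^*$ is Griffiths positive at $x$ \cite[Chapter VII, Section 6]{Dem12}.

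We write $\Levi u$ for the Levi form of a smooth real function $u$. Put $\Gamma_i(v)=\sum_{\alpha,j}v_\alpha G_{\alpha\bar j}G^{\bar j i}$. For a tangent vector to $E$ at $\zeta$ with base component $v$ and fiber component $\eta$, completing the square gives
\begin{equation}\label{square}
\Levi G(v,\eta)=-G(\zeta)K_\zeta(v)+\sum_{i,j}G_{i\bar j}\big(\eta_i+\Gamma_i(v)\big)\overline{\big(\eta_j+\Gamma_j(v)\big)}.
\end{equation}
This identity has two immediate consequences.
\begin{enumerate}
\item[(a)] $K_\zeta>0$ if and only if some local holomorphic section $s$ with $s(x)=\zeta$ satisfies $\Levi(G\circ s)<0$ at $x$. (For ``only if'', center the coordinates at $x$ and take $s_i(z)=\zeta_i-\Gamma_i(z)$.)
\item[(b)] If $\Levi G>0$ at $\zeta$, then $K_\zeta<0$.
\end{enumerate}

\subsection{Lemmas}

The first lemma produces peak sections.

\begin{lemma}\label{peak}
Let $G$ be a Kobayashi positive Finsler metric on $E$, and let $\zeta\in E_x$ with $G(\zeta)=1$. There is a holomorphic section $s$ near $x$ with $s(x)=\zeta$ and $G(s(z))<1$ for $z\neq x$.
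\end{lemma}

\begin{proof}
Let $s_0$ be given by (a). The function $u=\log G(s_0)$ vanishes at $x$, and $\Levi u\leq\Levi(G\circ s_0)<0$ there. In coordinates centered at $x$, Taylor's formula reads
\[
u(z)=2\re P(z)+\sum_{\alpha,\beta}u_{\alpha\bar\beta}(0)z_\alpha\bar z_\beta+O(\|z\|^3),
\]
with $P$ a holomorphic polynomial and $P(0)=0$. So $s=e^{-P}s_0$ satisfies $\log G(s)=u-2\re P<0$ for small $z\neq0$.
\end{proof}

The second lemma takes us from a dual bundle $V^*$ back to $V$.

\begin{lemma}\label{dual}
Let $N$ be a Finsler metric on $V^*$. Suppose that for every $x\in X$ and $0\neq\xi_0\in V_x^*$ there is a Hermitian metric $h$ on $V^*$ over a neighborhood of $x$, Griffiths negative at $x$, such that
\[
h\leq N\quad\text{and}\quad h(\xi_0)=N(\xi_0).
\]
Then
\begin{equation}\label{legendre}
G(w)=\sup_{\xi\in V_z^*}\big(2\re\xi(w)-N(\xi)\big),\qquad w\in V_z,
\end{equation}
is a strongly convex, Kobayashi positive Finsler metric on $V$.
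\end{lemma}

\begin{proof}
Let $D$ denote real differentiation along the fibers, and regard $V_z$ and $V_z^*$ as dual real vector spaces under the pairing $2\re\xi(w)$. Since $N-h$ has a minimum at $\xi_0$,
\begin{equation}\label{touch}
DN(\xi_0)=Dh(\xi_0),\qquad D^2N(\xi_0)\geq D^2h(\xi_0)>0.
\end{equation}
Thus $N$ is strongly convex, and (\ref{legendre}) is the classical Legendre transform of a strictly convex function of quadratic growth. For $w\neq0$ the supremum is positive, and it is attained at the unique solution $\xi=\xi(w)\neq 0$ of $DN(\xi)=w$. By the implicit function theorem, $\xi(w)$ is smooth on $V^\circ$, hence so is $G$. Moreover $DG(w)=\xi(w)$, so $D^2G=(D^2N)^{-1}>0$. Replacing $\xi$ by $\bar\lambda\xi$ in (\ref{legendre}) gives $G(\lambda w)=|\lambda|^2G(w)$. Therefore $G$ is a strongly convex Finsler metric.

Now fix $w_0\in V_x^\circ$, and take $h$ for $\xi_0=\xi(w_0)$. With $h$ in place of $N$, formula (\ref{legendre}) defines the dual metric $h^*$, so $G\leq h^*$ over a neighborhood of $x$. By (\ref{touch}), $Dh(\xi_0)=w_0$, so the suprema defining $G(w_0)$ and $h^*(w_0)$ are both attained at $\xi_0$, and $G(w_0)=h^*(w_0)$. As $h^*$ is Griffiths positive at $x$, (a) gives a holomorphic section $s$ through $w_0$ with $\Levi(h^*\circ s)<0$ at $x$. The function $G\circ s-h^*\circ s$ has a local maximum at $x$, so $\Levi(G\circ s)<0$ at $x$ as well. By (a) again, $G$ has positive curvature at $w_0$.
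\end{proof}

\subsection{From continuous Finsler metrics to smooth ones}

We say that a continuous Finsler metric $\nu$ on $V^*$ has the \emph{peak property} if, for every $x\in X$ and $0\neq\xi_0\in V_x^*$, there is a holomorphic section $\sigma$ of $V$ near $x$ such that
\begin{equation}\label{P}
|\xi_0(\sigma(x))|^2=\nu(\xi_0),\qquad
|\xi(\sigma(z))|^2<\nu(\xi)\quad\text{for } z\neq x \text{ and } 0\neq\xi\in V_z^*.
\end{equation}

\begin{lemma}\label{main}
If $V^*$ carries a continuous Finsler metric $\nu$ with the peak property, then $V$ carries a strongly convex, Kobayashi positive Finsler metric.
\end{lemma}

\begin{proof}
Given $\xi_0$ and $\sigma$ as in (\ref{P}), choose coordinates centered at $x$ so that $\sigma$ and a holomorphic frame of $V^*$ are defined near $\{\|z\|\leq2\}$. Let $\|\xi\|$ be the Euclidean norm in this frame, and let $B=\{\|z\|\leq1\}$. Take a smooth function $0\leq\chi\leq1$ on $X$, equal to $1$ near $B$ and supported in $\{\|z\|<2\}$. For $\delta>0$,
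\[
g(\xi)=\chi(z)\Big(|\xi(\sigma(z))|^2+\delta e^{\|z\|^2}\|\xi\|^2\Big)
\]
is a smooth semipositive Hermitian form on all of $V^*$, and $g(\xi_0)>\nu(\xi_0)$. It has two further properties.
\begin{enumerate}
\item[(i)] Over a neighborhood of $B$, the form $g$ is positive definite and $\Levi g>0$ at every nonzero vector. Indeed, $\xi(\sigma(z))$ is a holomorphic function on the total space, and $e^{\|z\|^2}\|\xi\|^2$ is strongly plurisubharmonic where $\xi\neq0$.
\item[(ii)] If $\delta$ is small, then $g\leq\nu$ over $X\setminus B$. Indeed, by (\ref{P}) the continuous function $|\xi(\sigma(z))|^2/\nu(\xi)$ has maximum less than $1$ on the compact part of the projectivized bundle $P(V^*)$ lying over $\{1\leq\|z\|\leq2\}$.
\end{enumerate}
As $\xi_0$ varies, the open sets $\{g>\nu\}$ cover $P(V^*)$. Select a finite subcover, and call the corresponding forms and balls $h_1,\dots,h_m$ and $B_1,\dots,B_m$. By compactness, $\nu\leq\theta\max_kh_k$ for some constant $0<\theta<1$. So (ii) gives
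\begin{equation}\label{gap}
h_j\leq\theta\max_kh_k\quad\text{over }X\setminus B_j.
\end{equation}

Let $S\subset V^*$ be the unit sphere bundle of some Hermitian metric, and let $\omega$ be a Hermitian metric on the complex manifold $V^*$. By (i) and compactness, there are $a,b>0$ such that, for all $j$,
\begin{equation}\label{bounds}
\Levi h_j\geq a\,\omega\ \text{ on }S|_{B_j},\qquad \Levi h_j\geq-b\,\omega\ \text{ on }S.
\end{equation}
Choose an integer $p\geq2$ with $mb\,\theta^{p-1}<a/m$, and define the Finsler metric
\[
N=(h_1^p+\dots+h_m^p)^{1/p}
\]
on $V^*$. We check that $N$ satisfies the hypothesis of Lemma \ref{dual}.

Fix any $x\in X$ and $0\neq\xi_0\in V_x^*$, and set
\[
c_j=\Big(\frac{h_j(\xi_0)}{N(\xi_0)}\Big)^{p-1}\in[0,1],\qquad h=\sum_jc_jh_j.
\]
The constants $c_j$ satisfy $\sum_jc_j^{p/(p-1)}=1$, so H\"older's inequality gives $h\leq N$ on $V^*$. Clearly $h(\xi_0)=N(\xi_0)$. Let $l$ be an index for which $h_l(\xi_0)$, and hence $c_l$, is largest. Then $c_l\geq c_l^{p/(p-1)}\geq1/m$, and $x\in B_l$ by (\ref{gap}). In particular, $h$ is positive definite near $x$. Also by (\ref{gap}), $c_j\leq\theta^{p-1}$ whenever $x\notin B_j$. Summing the inequalities (\ref{bounds}), we find
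\[
\Levi h\geq\Big(\frac am-mb\,\theta^{p-1}\Big)\omega>0\quad\text{at every point of }S_x.
\]
By (b), $h$ is Griffiths negative at $x$. Lemma \ref{dual} now provides the metric on $V$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm 1}]
Each bundle $V$ in the theorem is the image of a surjective holomorphic bundle map
\[
q:E_1\otimes\dots\otimes E_k\to V,\qquad k\geq1,
\]
in which every factor $E_i$ has a Kobayashi positive Finsler metric $G_i$. For $\xi\in V_z^*$, define
\begin{equation}\label{nu}
\nu(\xi)=\max\frac{\big|\xi\big(q(u_1\otimes\dots\otimes u_k)\big)\big|^2}{G_1(u_1)\cdots G_k(u_k)},
\end{equation}
where each $u_i$ ranges over the nonzero vectors of $E_i|_z$. Locally on $X$, this is the maximum of a jointly continuous function over a fixed product of projective spaces, so $\nu$ is continuous. It is positive for $\xi\neq0$ because the vectors $q(u_1\otimes\dots\otimes u_k)$ span $V_z$. Hence $\nu$ is a continuous Finsler metric on $V^*$.

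Given $0\neq\xi_0\in V_x^*$, pick $u_1,\dots,u_k$ attaining the maximum in (\ref{nu}), with $G_i(u_i)=1$. Extend each $u_i$ to a section $s_i$ by Lemma \ref{peak}, and put $\sigma=q(s_1\otimes\dots\otimes s_k)$. Then $|\xi_0(\sigma(x))|^2=\nu(\xi_0)$, while for $z\neq x$ near $x$ and $0\neq\xi\in V_z^*$,
\[
|\xi(\sigma(z))|^2\leq G_1(s_1(z))\cdots G_k(s_k(z))\,\nu(\xi)<\nu(\xi).
\]
So $\nu$ has the peak property, and $V$ is Kobayashi positive by Lemma \ref{main}.
\end{proof}

Taking $k=1$ and $q$ the identity, we see that the converse of Lemma \ref{main} holds too: \emph{$E$ is Kobayashi positive if and only if $E^*$ has a continuous Finsler metric with the peak property.}

\begin{proof}[Proof of Theorem \ref{thm 2}]
\

1. The summands are quotients of $E_1\oplus E_2$, so one implication follows from Theorem \ref{thm 1}. Conversely, suppose $\nu_1$ and $\nu_2$ have the peak property on $E_1^*$ and $E_2^*$. Then so does $\max(\nu_1(\xi_1),\nu_2(\xi_2))$ on $E_1^*\oplus E_2^*$: use a section $(\sigma_1,0)$ or $(0,\sigma_2)$, according to which term is larger at the given vector.

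2. We rescale the extension class, as in \cite{Ume73} and \cite{Wu23}. Let $0\to E_1\to E\to E_2\to0$ be exact. A smooth splitting identifies $E$ with $E_1\oplus E_2$, equipped with the operator $\bar\partial+\beta$ for a $\Hom(E_2,E_1)$-valued $(0,1)$-form $\beta$. Conjugating by $\operatorname{diag}(t,1)$ shows that $\bar\partial+t\beta$ defines a bundle isomorphic to $E$ for every $t\neq0$. By the statement 1, there is a Kobayashi positive metric $G$ for $t=0$. The complex structure of the total space varies smoothly with $t$ and is fixed along the fibers. So $G$ remains strongly pseudoconvex, and its Levi form varies continuously with $t$. By (\ref{square}), Kobayashi positivity means that this form has $r$ positive and $n$ negative eigenvalues on the compact set $\{G=1\}$, and this persists for small $t$.

3. Let $\nu$ have the peak property on $E^*$. Each $y\in Y$ is isolated in $f^{-1}(f(y))$, so the sections in (\ref{P}) pull back to sections that satisfy (\ref{P}) for $f^*\nu$ near $y$. Lemma \ref{main} therefore applies to $f^*E$.
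\end{proof}

\begin{thebibliography}{FLW20}

\bibitem[Dem92]{Dem92}
Jean-Pierre Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[Dem99]{Dem99}
Jean-Pierre Demailly, \emph{Pseudoconvex-concave duality and regularization of currents}, Several complex variables (Berkeley, CA, 1995--1996), Math. Sci. Res. Inst. Publ., vol.~37, Cambridge Univ. Press, 1999, pp.~233--271.

\bibitem[Dem12]{Dem12}
Jean-Pierre Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DX26]{DX26}
Yun-Heng Du and Song-Yan Xie, \emph{Ample vector bundles without Griffiths-semipositive metrics}, arXiv:2609.26504 (2026).

\bibitem[FLW20]{FLW20}
Huitao Feng, Kefeng Liu, and Xueyuan Wan, \emph{Complex Finsler vector bundles with positive Kobayashi curvature}, Math. Res. Lett. \textbf{27} (2020), 1325--1339.

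\bibitem[GW79]{GW79}
R.~E. Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

\bibitem[Har66]{Har66}
Robin Hartshorne, \emph{Ample vector bundles}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{29} (1966), 63--94.

\bibitem[Kob75]{Kob75}
Shoshichi Kobayashi, \emph{Negative vector bundles and complex Finsler structures}, Nagoya Math. J. \textbf{57} (1975), 153--166.

\bibitem[Kob96]{Kob96}
Shoshichi Kobayashi, \emph{Complex Finsler vector bundles}, Finsler geometry (Seattle, WA, 1995), Contemp. Math., vol.~196, Amer. Math. Soc., 1996, pp.~145--153.

\bibitem[Lem15]{Lem15}
L\'aszl\'o Lempert, \emph{A maximum principle for Hermitian (and other) metrics}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2193--2200.

\bibitem[LW26]{LW26}
Kefeng Liu and Xueyuan Wan, \emph{Stable ample vector bundles without semipositive Kobayashi curvature}, arXiv:2609.37309 (2026).

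\bibitem[Ric68]{Ric68}
Rolf Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem[Roc84]{Roc84}
Richard Rochberg, \emph{Interpolation of Banach spaces and negatively curved vector bundles}, Pacific J. Math. \textbf{110} (1984), 355--376.

\bibitem[Som78]{Som78}
Andrew John Sommese, \emph{Concavity theorems}, Math. Ann. \textbf{235} (1978), 37--53.

\bibitem[Ume73]{Ume73}
Hiroshi Umemura, \emph{Some results in the theory of vector bundles}, Nagoya Math. J. \textbf{52} (1973), 97--128.

\bibitem[Wu22]{Wu22}
Kuang-Ru Wu, \emph{Positively curved Finsler metrics on vector bundles}, Nagoya Math. J. \textbf{248} (2022), 766--778.

\bibitem[Wu23]{Wu23}
Kuang-Ru Wu, \emph{Positively curved Finsler metrics on vector bundles III}, arXiv:2312.16848 (2023).

\end{thebibliography}

\end{document}
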